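\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\title{The Minimum Density of $(t,r)$ Broadcasts\\ in the Infinite Square Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(t,r)$ broadcast in a graph is a set of towers such that every vertex receives total signal at least $r$, where a tower at distance $d$ contributes $\max\{t-d,0\}$. For the infinite square grid, the minimum density $\delta_{t,r}$ of such a set was found by Drews, Harris, and Randolph when $r\le 2$, and by Herrman and van Hintum when $r=3$ and $t\ge 18$. We find it for every $r\ge2$ and every $t\ge 6r$:
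\[
\delta_{t,r}=\frac{2}{(2t-r)^2+\eta_r},\qquad
\eta_r=\begin{cases}\lfloor r/2\rfloor^2&\text{if } r\equiv0,3\pmod 4,\\ \lfloor r/2\rfloor^2-1&\text{if } r\equiv1,2\pmod 4.\end{cases}
\]
This disproves, for every $r\ge2$, the conjecture of Herrman and van Hintum that $\delta_{t+1,r+2}=\delta_{t,r}$ for large $t$. In the same range we also find the minimum density for the king grid and for the continuous $\ell_1$ plane.
\end{abstract}

\section{Introduction}

Blessing, Insko, Johnson, and Mauretour~\cite{BIJM} defined $(t,r)$ broadcast domination as a generalization of distance domination in which several weak signals can be combined. Let $t$ and $r$ be positive integers, and let $\T$ be a set of vertices of a graph, called \emph{towers}. Write $a_+=\max\{a,0\}$. The \emph{signal} that a vertex $v$ receives from a tower $p$ is $(t-d(p,v))_+$. We call $\T$ a \emph{$(t,r)$ broadcast} if the signals at each vertex add up to at least $r$. For example, the $(2,1)$ broadcasts are the dominating sets. In the square grid $\Z^2$, the \emph{density} of $\T$ is
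\[
\limsup_{n\to\infty}\frac{|\T\cap[-n,n]^2|}{(2n+1)^2},
\]
and the basic problem is to find the infimum $\delta_{t,r}$ of the densities of $(t,r)$ broadcasts.

On the triangular grid, Harris et al.~\cite{HLRS} constructed broadcasts that waste no usable signal, for all $t\ge r$. On the square grid some waste is usually unavoidable, and progress has been made one value of $r$ at a time. Drews, Harris, and Randolph~\cite{DHR1} showed that $\delta_{t,1}=1/(2t^2-2t+1)$ and that $\delta_{t,2}=1/(2(t-1)^2)$ for $t>2$. They conjectured that $\delta_{t,3}=\delta_{t-1,1}$ for $t>2$, and Herrman and van Hintum~\cite{HvH} proved this for $t>17$. To our knowledge, there is no $r\ge4$ for which $\delta_{t,r}$ was known for large $t$.

Blessing et al.\ had conjectured that $\delta_{t+1,r+2}=\delta_{t,r}$ in general. A computer search over lattice patterns with $t\le15$ produced counterexamples~\cite{DHR2}. Herrman and van Hintum attributed these to the small values of $t$, and conjectured~\cite[Conjecture~8]{HvH} that for each $r\ge2$ the equality holds once $t$ is large enough. They also posed a continuous version: in the $\ell_1$ plane, when $r/t$ is small, it should be optimal to place the towers so that the balls of radius $t-r/2$ tile the plane.

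Our main result, Theorem~\ref{main}, gives $\delta_{t,r}$ for all $r\ge 2$ and $t\ge6r$. Its case $r=3$ is the theorem of Herrman and van Hintum, and it shows that both of their conjectures are false. We begin with two easier bounds, which already contain the optimal construction.

Throughout, $s=2t-r$, and $\eta=\eta_r$ is as in the abstract. Equivalently,
\begin{equation}\label{eta}
\eta=\max\{\alpha\beta:\ \alpha,\beta\ge0,\ \ \alpha\equiv\beta\equiv r\!\!\pmod 2,\ \ \alpha+\beta\le r\}.
\end{equation}
We apply the map $(x,y)\mapsto(x+y,x-y)$. The vertex set becomes
\[
V=\{(x,y)\in\Z^2: x\equiv y\!\!\pmod 2\},
\]
and graph distance becomes distance in the maximum norm $\|\cdot\|$, which we use for all points of the plane. A point $p$ has coordinates $(x_p,y_p)$. For a tower $p$, let $Q_p$ be the closed square of side $s$ centered at $p$. All squares and rectangles are parallel to the axes. The signal of $p$ equals $r/2$ on the boundary of $Q_p$.

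\begin{prop}\label{easy}
If $t\ge r\ge2$, then
\[
\frac{2}{s^2+(r^2+2)/3}\le\delta_{t,r}\le\frac{2}{s^2+\eta}.
\]
\end{prop}

\begin{proof}
The lower bound is the count of usable signal from~\cite{DHR2,Sh}. Let
\[
\varphi_p(v)=\min\{1,(t-\|v-p\|)_+/r\}.
\]
In a broadcast, $\sum_p\varphi_p(v)\ge1$ for each vertex $v$. A ball of radius $j$ has $((2j+1)^2+1)/2$ vertices, so
\begin{equation}\label{mass}
\sum_{v\in V}\varphi_p(v)=\frac1r\sum_{k=1}^r\frac{(s+r+1-2k)^2+1}{2}=\frac{s^2+(r^2+2)/3}{2}.
\end{equation}
Give each tower $p$ this amount of charge, and let it send $\varphi_p(v)$ to each vertex $v$. Every vertex collects at least 1, and the lower bound follows.

For the upper bound, let $\alpha,\beta\ge0$ be real numbers with $\alpha+\beta\le r$, and put towers on the lattice generated by $(s,\beta)$ and $(-\alpha,s)$. Their squares, together with one $\alpha\times\beta$ rectangle per tower, tile the plane as in Fig.~1. We show that every point $z$ of the plane receives signal at least $r$.

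If $z$ is in a rectangle, then its distances to the four surrounding squares sum to $\alpha+\beta$, so it receives at least $2r-\alpha-\beta\ge r$. Now let $z$ be in a square, at distance $d$ from its boundary, and let $z'$ be the foot of the perpendicular from $z$ to a nearest side. This square supplies $r/2+d$. If $z'$ lies in a second square, that square supplies at least $r/2-d$, and we are done.

Otherwise $z'$ is on a side of a rectangle. After a translation and a rotation, which may exchange $\alpha$ and $\beta$, the rectangle is $[0,\alpha]\times[0,\beta]$ and $z=(x,-d)$ lies in the square $Q_B$ of Fig.~1, with $0\le x\le\alpha$. If $d\ge x$, then $L$ supplies at least $r/2-d$. If $d<x$, then the distances from $z$ to $Q_L$, $Q_R$, and $Q_A$ are $x$, $\alpha-x$, and $\beta+d$, so the total is again at least $2r-\alpha-\beta$.

Finally, choose $\alpha$ and $\beta$ to attain~\eqref{eta}. Since $s\equiv r\pmod2$, the lattice lies in $V$, and its index there is $(s^2+\eta)/2$.
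\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!35] (0,0) rectangle (.8,1.2);
\draw[thick] (-3,0) rectangle (0,3);
\draw[thick] (-2.2,-3) rectangle (.8,0);
\draw[thick] (.8,-1.8) rectangle (3.8,1.2);
\draw[thick] (0,1.2) rectangle (3,4.2);
\fill (-1.5,1.5) circle (.08) node[above]{$L$};
\fill (-.7,-1.5) circle (.08) node[above]{$B$};
\fill (2.3,-.3) circle (.08) node[above]{$R$};
\fill (1.5,2.7) circle (.08) node[above]{$A$};
\end{tikzpicture}
\par\smallskip
Fig.~1: Four squares of side $s$ around an $\alpha\times\beta$ rectangle.
\end{figure}

The two bounds differ because the construction wastes signal near the corners of its squares. To close the gap we let each tower send less charge near its corners. The charge withheld in this way is needed only around gaps between the squares. Where towers are well separated, we show that every gap lies in a rectangle like the one in Fig.~1. Where towers are close together, their overlap pays to restore the withheld charge. Gaps and overlaps were compared in~\cite{DHR1} for $r=2$, and excess signal was assigned to towers in~\cite{HvH} for $r=3$; our argument builds on both ideas.

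We do not determine $\delta_{t,r}$ for $t<6r$. We expect the upper bound of Proposition~\ref{easy} to be exact whenever $t\ge r\ge3$. No pattern in the table of~\cite{DHR2} beats it in that range, and the entries for $r=5$ and $r=6$ all equal it. Some restriction is needed, since $\delta_{2,2}=1/3$~\cite{DHR1}.

Two conventions apply to the lower bounds. First, we allow several towers at one vertex; more than $r$ are never useful, so we assume there are at most $r$. Second, a tower and the vertex it stands on hold separate charges. For fixed $t$ and $r$, our rules move bounded amounts over bounded distances, so only $O(n)$ charge crosses the boundary of a box of side $n$. Hence, if towers start with $c$ and end nonnegative, while vertices start with 0 and end with at least 1, the density is at least $1/c$.

Section~2 contains the discharging argument and its consequences. It uses five lemmas on the placement of towers, which are proved in Section~3.

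\section{Main Result}

Fix $r\ge2$, $t\ge6r$, and a $(t,r)$ broadcast. Thus $s\ge11r$.

A \emph{cell} is a unit square with corners in $(\Z+r/2)^2$. The \emph{window} $W_v$ of a vertex $v$ is the square of side $r$ centered at $v$. Each $Q_p$ and each $W_v$ is a union of cells. For a union of cells $X$, let
\[
w_v(X)=\frac{\operatorname{area}(X\cap W_v)}{r^2}\qquad\text{and}\qquad w(X)=\sum_{v\in V}w_v(X).
\]
We call $w(X)$ the \emph{weight} of $X$. Put $\theta=0$ if $r$ is even and $\theta=1/r^2$ if $r$ is odd.

The windows containing a given cell are those of the vertices in an $r\times r$ block of integer points. So for even $r$ each cell has weight $1/2$. For odd $r$ each cell is centered at an integer point; its weight is $(1+\theta)/2$ if that point is in $V$, and $(1-\theta)/2$ otherwise. These two kinds of cells alternate like a checkerboard. Consequently an $\alpha\times\beta$ rectangle of cells has weight at most $(\alpha\beta+\theta)/2$, and
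\begin{equation}\label{square}
w(Q_p)=(s^2+\theta)/2.
\end{equation}

Let $\psi_p(v)=w_v(Q_p)$, and let $g(x)=\min\{1,(t-|x|)_+/r\}$. Then $g(x)$ is the fraction of $[x-r/2,x+r/2]$ that lies in $[-s/2,s/2]$. Writing $v-p=(x,y)$, we have
\[
\psi_p(v)=g(x)g(y)\le\min\{g(x),g(y)\}=\varphi_p(v).
\]
The inequality is strict only if both $g(x)$ and $g(y)$ lie strictly between 0 and 1, that is, only if $v$ is at distance less than $r/2$ from a corner of $Q_p$. To \emph{restore} a corner of $Q_p$ is to send $\varphi_p(v)-\psi_p(v)$ to each vertex $v$ at distance less than $r/2$ from that corner. By~\eqref{mass}, \eqref{square}, and symmetry, restoring one corner costs at most
\begin{equation}\label{corner}
(r^2+2)/24\le r^2/16.
\end{equation}

The \emph{refund} of a tower $p$ is $e(p)=\sum_{v\in V}e_p(v)$, where
\[
e_p(v)=\tfrac12\max_{q\ne p}\bigl(\psi_p(v)+\psi_q(v)-1\bigr)_+
\]
and $q$ ranges over the other towers. We call $p$ \emph{crowded} if $e(p)\ge r^2$, and \emph{uncrowded} otherwise.

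A \emph{pinwheel} consists of four uncrowded towers, in positions named $\NW,\NE,\SW,\SE$, with the following two properties.
\begin{enumerate}
\item[(P1)] Each of the four \emph{spacings}
\[
x_{\NE}-x_{\NW},\qquad x_{\SE}-x_{\SW},\qquad y_{\NW}-y_{\SW},\qquad y_{\NE}-y_{\SE}
\]
lies in $(s-3r,s]$.
\item[(P2)] For $(L,R,B,A)$ equal to $(\NW,\SE,\SW,\NE)$ or to $(\SW,\NE,\SE,\NW)$, the integers $\alpha=x_R-x_L-s$ and $\beta=y_A-y_B-s$ are positive, and $\alpha+\beta\le r$.
\end{enumerate}
Only one alternative in (P2) can hold, because by (P1) the two candidates for $\alpha$ have sum at most 0. The \emph{hole} of the pinwheel is the $\alpha\times\beta$ rectangle
\[
[x_L+s/2,\ x_R-s/2]\times[y_B+s/2,\ y_A-s/2].
\]

\begin{theorem}\label{main}
If $r\ge2$ and $t\ge6r$, then the minimum density of a $(t,r)$ broadcast in the infinite square grid is $2/((2t-r)^2+\eta_r)$.
\end{theorem}

\begin{proof}
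Proposition~\ref{easy} gives a broadcast of this density. For the lower bound, give each tower charge $(s^2+\eta)/2$. We move charge so that each vertex ends with at least 1 and no tower ends in debt.

Rule~1 satisfies every vertex whose window is covered by squares. By~\eqref{square}, it leaves each tower with $(\eta-\theta)/2$, which is nonnegative because $\eta\ge1$ for odd $r\ge3$. Rule~2 recovers charge from vertices that received too much. Rules~3 and~4 serve the windows that are not covered.

\medskip
\noindent{\bf Discharging Rules}
\begin{enumerate}
\item Each tower $p$ sends $\psi_p(v)$ to each vertex $v$.
\item Each vertex $v$ returns $e_p(v)$ to each tower $p$.
\item Each pinwheel, with hole $K$, sends $w_v(K)$ to each vertex $v$. Its $\SW$ tower pays the cost $w(K)$, up to a limit of $(\eta-\theta)/2$. Any remainder is paid by a tower of the pinwheel with the largest refund.
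\item Each crowded tower $q$ restores the four corners of $Q_q$. It also restores each corner of the square of an uncrowded tower, if that corner is within distance $2r$ of $Q_q$.
\end{enumerate}

We need the following facts, whose proofs are in Section~3. The first two also hold with the coordinates exchanged.

\begin{lemma}\label{refund}
Let $0\le\varepsilon\le s-2r$ and $\ell\ge r$. If distinct towers $p,q$ satisfy $|x_p-x_q|\le s-\varepsilon$ and $|y_p-y_q|\le s-\ell$, then $e(p)\ge\varepsilon(\ell-r)/4$. In particular, two towers at distance at most $s-3r$ are both crowded.
\end{lemma}

\begin{lemma}\label{gap}
If towers $p,q$ satisfy $s<x_q-x_p\le s+2r$ and $|y_p-y_q|\le s/2+r$, then at least one of them is crowded.
\end{lemma}

\begin{lemma}\label{cover}
Every interior point of a cell lies in the square of a tower, lies in a hole, or is within distance $r$ of the square of a crowded tower.
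\end{lemma}

\begin{lemma}\label{unique}
A tower occupies each of the four positions in at most one pinwheel.
\end{lemma}

\begin{lemma}\label{weight}
The hole $K$ of a pinwheel satisfies $w(K)\le(\eta-\theta)/2+3r/8$. If $w(K)>(\eta-\theta)/2$, then some tower of the pinwheel has refund at least $3r/2$.
\end{lemma}

First consider a vertex $v$. List the values $\psi_p(v)$ as $\psi_1\ge\psi_2\ge\cdots$. Suppose that $\psi_1+\psi_2>1$. Under rule~2, the first two towers take back $\psi_1+\psi_2-1$ in total, and the $i$th tower takes back at most $\psi_i/2$ for $i\ge3$. So $v$ keeps at least 1.

Suppose instead that $\psi_1+\psi_2\le1$, so that $v$ returns nothing. If $W_v$ is covered by squares of towers and by holes, then rules~1 and~3 give $v$ at least 1. If not, then by Lemma~\ref{cover} some point of $W_v$ is within distance $r$ of $Q_q$ for a crowded tower $q$. Let $p$ be any tower with $\varphi_p(v)>\psi_p(v)$. Some corner of $Q_p$ is at distance less than $r/2$ from $v$, and hence is within distance $2r$ of $Q_q$. Rule~4 restores this corner: $p$ does so if it is crowded, and $q$ does so otherwise. Thus $v$ receives at least $\sum_p\varphi_p(v)\ge1$.

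Next let $p$ be an uncrowded tower. After rules~1 and~2 it has $(\eta-\theta)/2+e(p)$, and it pays nothing under rule~4. By Lemma~\ref{unique} it is the $\SW$ tower of at most one pinwheel, which costs at most $(\eta-\theta)/2$, and it pays at most four remainders. By Lemma~\ref{weight} these total at most $3r/2$, and if any of them is positive then $e(p)\ge3r/2$. So $p$ ends with nonnegative charge.

Finally, let $q$ be a crowded tower. It belongs to no pinwheel, so it suffices to show that rule~4 costs it at most $r^2\le e(q)$. The towers whose northeast corners are restored by $q$ lie in a square of side $s+4r$, and $q$ is the only crowded one among them. Cut this square into quarters. Each quarter has side $s/2+2r\le s-3r$, so by Lemma~\ref{refund} it contains at most one of these towers. The same applies to the other three kinds of corner. Hence $q$ restores at most 16 corners, and by~\eqref{corner} it pays at most $r^2$.
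\end{proof}

\begin{cor}
For every $r\ge2$ and $t\ge6r$, we have $\delta_{t+1,r+2}<\delta_{t,r}$.
\end{cor}

\begin{proof}
The pairs $(t,r)$ and $(t+1,r+2)$ have the same $s$, and $\eta_{r+2}>\eta_r$. Apply Theorem~\ref{main} to the first pair and Proposition~\ref{easy} to the second.
\end{proof}

In the continuous problem of~\cite{HvH}, $t$ and $r$ are real, towers may stand anywhere in the $\ell_1$ plane, every point must receive signal at least $r$, and density is the number of towers per unit area. The tiling conjectured there to be optimal has density $2/(2t-r)^2$.

\begin{cor}
For real $t\ge6r>0$, the minimum density of a $(t,r)$ broadcast in the $\ell_1$ plane is $2/((2t-r)^2+r^2/4)$.
\end{cor}

\begin{proof}
The construction in Proposition~\ref{easy} with $\alpha=\beta=r/2$ has this density in the original coordinates. Conversely, take a broadcast of finite density $\delta$, dilate it by a large factor $N$, and move each tower to a nearest point of $\Z^2$. Each tower moves by at most 1. We obtain a $(\lceil Nt\rceil+1,\lfloor Nr\rfloor)$ broadcast in the grid, possibly with repeated towers, of density at most $\delta/N^2$. Apply Theorem~\ref{main} and let $N\to\infty$.
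\end{proof}

The \emph{king grid} is $\Z^2$ with the maximum norm. Broadcasts in it were studied by Crepeau et al.~\cite{Cr}, who gave the optimal pattern for $r=2$.

\begin{cor}
For integers $r\ge2$ and $t\ge6r$, the minimum density of a $(t,r)$ broadcast in the king grid is $1/((2t-r)^2+\lfloor r^2/4\rfloor)$.
\end{cor}

\begin{proof}
For the upper bound take $\alpha=\lfloor r/2\rfloor$ and $\beta=\lceil r/2\rceil$. For the lower bound, repeat the proof of Theorem~\ref{main} with $V=\Z^2$ and initial charge $s^2+\lfloor r^2/4\rfloor$. Weight now equals area, so the $\SW$ tower can pay for its entire hole and Lemma~\ref{weight} is not needed. The sum in~\eqref{mass} becomes $s^2+(r^2-1)/3$, so restoring 16 corners costs less than $2r^2$. In the proof of Lemma~\ref{refund}, rows no longer need to be paired, so its bound doubles. If we call $p$ crowded when $e(p)\ge2r^2$, then Lemmas~\ref{gap}--\ref{unique} and the verification of the charges are unchanged.
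\end{proof}

\section{Structural Lemmas}

We keep the notation of Section~2; in particular, $s\ge11r$.

\begin{proof}[Proof of Lemma~\ref{refund}]
We first show that
\begin{equation}\label{row}
\sum_{x\in\Z}\bigl(g(x-x_p)+g(x-x_q)-1\bigr)_+\ge\varepsilon.
\end{equation}
Let $d=|x_p-x_q|$. If $d<r$, then both values of $g$ equal 1 for $s-r+1-d>s-2r$ integers $x$, which gives~\eqref{row}.

Suppose that $d\ge r$. Let $I_p$ and $I_q$ be the intervals of length $s$ centered at $x_p$ and $x_q$. If $[x-r/2,x+r/2]$ meets $I_p\cap I_q$, then it lies in $I_p\cup I_q$, and so the summand at $x$ is the fraction of $[x-r/2,x+r/2]$ that lies in $I_p\cap I_q$. Almost every real number lies in exactly $r$ of the intervals $[x-r/2,x+r/2]$. Therefore these fractions sum to the length of $I_p\cap I_q$, which is $s-d\ge\varepsilon$.

There are at least $\ell-r+1$ consecutive integers $y$ with $g(y-y_p)=g(y-y_q)=1$. These rows contain at least $(\ell-r)/2$ disjoint pairs of consecutive rows, and each pair has exactly one vertex with each integer first coordinate. By~\eqref{row}, each pair contributes at least $\varepsilon/2$ to $e(p)$. This proves the bound. For the last statement, take $\varepsilon=\ell=3r$.
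\end{proof}

\begin{proof}[Proof of Lemma~\ref{gap}]
Choose a vertex $v$ with $x_v=\lfloor(x_p+x_q)/2\rfloor$ and $|y_v-(y_p+y_q)/2|\le1$. Both $p$ and $q$ are at distance at least $s/2$ from $v$, so each supplies at most $r/2$. If both signals are positive, their sum is at most $2t-(x_q-x_p)<r$. In either case they supply less than $r$ together, so a third tower $u$ has $\|u-v\|\le t-1$.

One of $p$ and $q$, call it $p'$, satisfies $|x_u-x_{p'}|\le s/2+r$. This is clear if $x_p\le x_u\le x_q$; otherwise $x_u$ is within $r/2$ of that interval. Also
\[
|y_u-y_{p'}|\le(t-1)+1+\tfrac12(s/2+r)=3s/4+r.
\]
Apply Lemma~\ref{refund} to $p'$ and $u$, with the coordinates exchanged, $\varepsilon=s/4-r$, and $\ell=s/2-r$. We get $e(p')\ge\frac14\cdot\frac{7r}{4}\cdot\frac{7r}{2}>r^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Let $z$ be an interior point of a cell, and let $P$ be the set of towers at distance less than $s/2+r$ from $z$. Assume that $z$ is in no square $Q_p$ and that no tower in $P$ is crowded. We show that $P$ is a pinwheel whose hole contains $z$.

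Divide the plane into four quadrants at $z$, breaking ties toward the west and the south. Two towers of $P$ in one quadrant would be at distance at most $s/2+r\le s-3r$. So by Lemma~\ref{refund}, each quadrant contains at most one tower of $P$.

For each $p\in P$, the square $Q_p$ lies strictly to the left of $z$, to its right, below it, or above it. Give $p$ one label, \emph{left}, \emph{right}, \emph{below}, or \emph{above}, that applies. A left tower and a right tower differ in first coordinate by more than $s$ and at most $s+2r$. By Lemma~\ref{gap} they cannot both be north of $z$ or both be south of it, so they are in opposite quadrants. Hence, if both of these labels occur, each occurs exactly once. The same holds for the labels below and above.

We now define a number $\alpha\ge1$ and a set $I$ of consecutive integers.
\begin{itemize}
\item If there is a left tower $L$ and a right tower $R$, let $\alpha=x_R-x_L-s$. Let $I$ consist of the $|r-\alpha|+1$ integers between $x_L+t$ and $x_R-t$, inclusive, whichever of the two is larger.
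\item Otherwise let $\alpha=\infty$. Let $I$ consist of all integers $x$ such that $x\ge x_p+t$ for every left tower $p$ and $x\le x_p-t$ for every right tower $p$. This set is infinite.
\end{itemize}
In both cases, the left and right towers together supply at most $(r-\alpha)_+$ to any point with first coordinate in $I$. A left tower has $x_p+t<x_z+r/2$, and a right tower has $x_p-t>x_z-r/2$. It follows that $I$ contains an integer at distance less than $r/2$ from $x_z$. Define $\beta$ and $J$ in the same way from the towers labeled below and above.

Choose a point of $I\times J$ at distance less than $r/2$ from $z$. If it is in $V$, call it $v$. If not, change one coordinate by 1 to obtain a vertex $v$; we do this within $I\times J$, which is possible unless $\alpha=\beta=r$. A tower that reaches $v$ is at distance less than $(t-1)+r/2+1=s/2+r$ from $z$, so it is in $P$.

If $\alpha=\beta=r$, then $v$ receives signal at most $1<r$, which is impossible. So $v\in I\times J$, and
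\[
r\le(r-\alpha)_++(r-\beta)_+.
\]
Each term on the right is less than $r$, so both are positive. Hence $\alpha$ and $\beta$ are finite and $\alpha+\beta\le r$.

Thus $P$ has exactly four towers, one with each label and one in each quadrant. Name their positions by their quadrants, and let $L,R,B,A$ be the towers labeled left, right, below, and above. Then (P2) holds. Two towers in adjacent quadrants have a positive spacing of at most $s+2r$, and they differ by at most $s/2+r$ in the other coordinate. Their spacing is therefore greater than $s-3r$ by Lemma~\ref{refund}, and at most $s$ by Lemma~\ref{gap}. This gives (P1). The labels say that $z$ lies in the hole.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{unique}]
Call two towers of a pinwheel \emph{adjacent} if they define a spacing. Their \emph{offset} is the absolute difference of their other coordinates. We claim that every offset is less than $4r$.

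Exchanging the two coordinates interchanges the alternatives in (P2), so we may assume the first alternative, as in Fig.~1. Then
\begin{align*}
y_R-y_B&=(s+\beta)-(y_A-y_R), & y_A-y_L&=(s+\beta)-(y_L-y_B),\\
x_B-x_L&=(s+\alpha)-(x_R-x_B), & x_R-x_A&=(s+\alpha)-(x_A-x_L).
\end{align*}
Each right side is a number in $(s,s+r]$ minus a spacing, so it lies in $(0,4r)$. This proves the claim.

Now fix a tower and its position. By (P1) and the claim, the tower in either adjacent position is confined to a rectangle with sides $3r$ and $8r$ that depends only on these data. Since $8r\le s-3r$, Lemma~\ref{refund} shows that this rectangle contains at most one uncrowded tower. So both adjacent towers are determined, and each of them in turn determines the fourth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weight}]
Since $\alpha+\beta\le r$, we have $w(K)\le(\lfloor r^2/4\rfloor+\theta)/2$. Hence
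\[
w(K)-\frac{\eta-\theta}{2}\le\frac{\lfloor r^2/4\rfloor-\eta}{2}+\theta.
\]
For even $r$ the right side is at most $1/2$. For odd $r\ge3$ it is at most $(r+1)/4+1/r^2$. In both cases it is at most $3r/8$.

Suppose that some spacing is less than $s$. Then it is at most $s-1$, and the corresponding offset is less than $4r$ by the preceding proof. Lemma~\ref{refund}, with $\varepsilon=1$ and $\ell=s-4r$, shows that each of the two towers involved has refund at least $(s-5r)/4\ge3r/2$.

It remains to show that $w(K)\le(\eta-\theta)/2$ when all four spacings equal $s$. Again assume the first alternative in (P2). Then $R-B=(s,\beta)$ and $L-B=(-\alpha,s)$. Both vectors are in $V$, so $\alpha\equiv\beta\equiv s\equiv r\pmod2$. By~\eqref{eta}, $\alpha\beta\le\eta$. If $r$ is even, then $w(K)=\alpha\beta/2$ and we are done.

If $r$ is odd, then $K$ has odd side lengths, so its corner cells are of the kind that is in the majority, by one. The southwest cell of $K$ has center
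\[
\bigl(x_L+(s+1)/2,\ y_B+(s+1)/2\bigr).
\]
This point is not in $V$, because $x_L-y_B=(x_B-y_B)-\alpha$ is odd. Therefore $w(K)=(\alpha\beta-\theta)/2\le(\eta-\theta)/2$.
\end{proof}

\end{document}
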